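# A short proof of the Imanuvilov–Yamamoto uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imanuvilov and Yamamoto proved that the matrix potential in $\sigma U_t=U_{xx}-P(x)U$, $U_x(t,0)=0$, is determined by the trace at $x=0$ and an invertible initial or final value, with no information at the other endpoint. Their proof uses transformation operators and a unique continuation theorem. We give a short proof that uses neither. It needs one Neumann series, Green's formula, and the Phragmén–Lindelöf and Plancherel theorems.

## 1. The theorem and previous work

Fix $\ell,T>0$, $N\ge1$ and $\sigma\in\mathbb C\setminus\{0\}$. Let $P,Q\in C^1([0,\ell];\mathbb C^{N\times N})$. No symmetry is assumed. Let $U,\tilde U$ be $N\times N$ matrix functions in $C^{1,2}([0,T]\times[0,\ell])$, meaning that they and their derivatives $\partial_t,\partial_x,\partial_x^2$ are continuous on the closed rectangle. Assume throughout that

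$$
\sigma U_t=U_{xx}-PU,\qquad \sigma\tilde U_t=\tilde U_{xx}-Q\tilde U,\qquad U(t,0)=\tilde U(t,0). \tag{1}
$$

**Theorem 1** (Imanuvilov–Yamamoto). *Suppose that $U_x(t,0)=\tilde U_x(t,0)=0$ for all $t$, and that for $t_0=0$ or $t_0=T$,*

$$
U(t_0,x)=\tilde U(t_0,x)=:B(x),\qquad \det B(x)\ne0\qquad(0\le x\le\ell). \tag{2}
$$

*Then $P=Q$ on $[0,\ell]$.*

This is Theorem 1 of [1], including both of its cases. The vector solutions $u^1,\dots,u^N$ of [1] are the columns of $U$.

**Previous work.** Pierce [4] and Suzuki and Murayama [5] treated scalar parabolic equations by inverse spectral theory, which requires a boundary condition at $x=\ell$. The Carleman method of Bukhgeim and Klibanov [6] needs no such condition, but for parabolic equations it requires $0<t_0<T$.

The proof of Theorem 1 in [1] has four parts.

1. It quotes existence, uniqueness and an a priori estimate for a matrix Goursat problem.
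2. It verifies that the resulting kernel transforms one evolution equation into the other.
3. It quotes unique continuation from lateral Cauchy data. For general complex $\sigma$ and $N=1$, this is proved in [2, §3] by a Carleman estimate.
4. It uses an integral identity for the kernel to enlarge a maximal interval on which $P=Q$.

The sequels [2] and [3] treat scalar initial values with simple zeros and time-fractional equations by the same scheme. I know of no other proof of Theorem 1.

**What is new.** The contribution is the proof in Section 2. It uses no Goursat problem, transformation operator, unique continuation theorem or spectral theory. In fact it quotes no theorem about differential equations. It treats the whole interval, every $\sigma$ and every $N$ at once.

The idea is to test the two equations against solutions of an ordinary differential equation that are close to $e^{-kx}$. This produces an approximate Laplace transform of $(Q-P)B$. The boundary data make it exponentially small along a ray, and a short lemma then gives $(Q-P)B=0$.

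Section 3, which is not needed for Theorem 1, derives the other two theorems of [1] from the same formulas and extends one of them to systems.

**Borrowed ideas.** Testing against exponential solutions over a finite time interval is a device of Ikehata's enclosure method [7]. Deducing uniqueness from exponential smallness along a ray is modelled on the local Borg–Marchenko theorem of Simon [8] and its proofs by Gesztesy–Simon [9] and Bennewitz [10]. Reading off $(Q-P)B$ from a time derivative, and absorbing an error with a large parameter, go back to [6]. No result of these papers is used.

## 2. The proof

We use the Frobenius norm $|\cdot|$, which is submultiplicative. For a complex parameter $k$ we always write $\tau=\operatorname{Re}k$. Constants $C$ do not depend on $k,x,t$. We quote two textbook facts, both applied entry by entry.

* **Phragmén–Lindelöf** [11, Ch. VI, §4]. Let a function be continuous on a closed sector of opening less than $\pi$ and holomorphic inside. If it is $O(e^{C|k|})$ in the sector and bounded on the boundary, then it is bounded.
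* **Plancherel** [12, Ch. 9]. If $f\in L^2(0,L)$ and $\hat f(k)=\int_0^Le^{-kx}f(x)\,dx$, then
$$\int_{\mathbb R}|\hat f(\tau+i\eta)|^2\,d\eta=2\pi\int_0^Le^{-2\tau x}|f(x)|^2\,dx .$$

For $\tau_0\ge1$ and $|\theta|<\pi/2$, define a half-plane and a ray in it:

$$
\Pi=\{k:\operatorname{Re}k\ge\tau_0\},\qquad \Gamma=\{\tau_0+\rho e^{i\theta}:\rho\ge0\}.
$$

**Lemma.** *Let $f\in C^1([0,L];\mathbb C^{N\times N})$ and $0<b\le L$. Let $h$ be continuous on $\Pi$ and holomorphic inside. Suppose that, for some $n$,*

$$
|h(k)-\hat f(k)|\le\frac C{|k|}\int_0^Le^{-\tau x}|f(x)|\,dx\qquad\text{on }\Pi, \tag{A}
$$

$$
h(k)=O(|k|^ne^{-b\tau})\qquad\text{as }k\to\infty\text{ on }\Gamma. \tag{B}
$$

*Then $f=0$ on $[0,b]$.*

*Proof.* Fix $0<a<b$. Integration by parts shows that $k\hat f(k)$ is bounded on $\Pi$. By (A), so is $kh(k)$. Hence $ke^{ak}h(k)$ is $O(e^{a|k|})$ on $\Pi$ and bounded on $\partial\Pi$. By (B) it is also bounded on $\Gamma$, where $|k|\le C\tau$. The ray $\Gamma$ cuts $\Pi$ into two sectors of opening less than $\pi$, so Phragmén–Lindelöf gives

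$$
|h(k)|\le C|k|^{-1}e^{-a\tau}\qquad\text{on }\Pi .
$$

Put $E(\tau)=\|e^{-\tau x}f\|_{L^2(0,L)}$. By (A) and Cauchy–Schwarz,

$$
|\hat f(k)|\le C|k|^{-1}\bigl(e^{-a\tau}+E(\tau)\bigr).
$$

Take $L^2$ norms on the line $\operatorname{Re}k=\tau$. Since $\int_{\mathbb R}|\tau+i\eta|^{-2}d\eta=\pi/\tau$, Plancherel gives

$$
E(\tau)\le C\tau^{-1/2}\bigl(e^{-a\tau}+E(\tau)\bigr).
$$

For large $\tau$ the last term is absorbed by the left side. Thus

$$
\|f\|_{L^2(0,a)}\le e^{a\tau}E(\tau)\le 2C\tau^{-1/2}\longrightarrow0 .
$$

Since $a<b$ was arbitrary, the lemma follows. ∎

### Proof of Theorem 1

The substitution $t\mapsto T-t$ only replaces $\sigma$ by $-\sigma$, so we may assume $t_0=0$. Put $F=Q-P$ and $\tau_0=1+2\int_0^\ell(|P|+|Q|)\,dx$, and let $k\in\Pi$.

**Step 1: test functions.** For a continuous matrix function $v$ on $[0,\ell]$, set

$$
Gv(x)=\frac1{2k}\int_0^\ell\bigl(e^{-k|x-y|}+e^{-k(x+y)}\bigr)v(y)\,dy,
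\qquad \|v\|_s=\max_{0\le x\le\ell}e^{sx}|v(x)| .
$$

Differentiation gives $(Gv)''=k^2Gv-v$, $(Gv)'(0)=0$ and $(Gv)'(\ell)=-k\,Gv(\ell)$. For real $s$ with $|s|\le\tau$, both exponentials in the kernel have modulus at most $e^{-\tau|x-y|}\le e^{s(y-x)}$. Hence

$$
\|Gv\|_s\le\frac1{|k|}\int_0^\ell e^{sy}|v(y)|\,dy. \tag{3}
$$

In particular, the maps $v\mapsto G(vP)$ and $v\mapsto G(vQ)$ have norm at most $\frac12$ for each of these norms. We can therefore solve

$$
\psi_P=e^{-kx}I-G(\psi_PP),\qquad \psi_Q=e^{-kx}I-G(\psi_QQ)
$$

by Neumann series in the norm $\|\cdot\|_\tau$. The series converge uniformly on $[0,\ell]\times\Pi$, so their sums are continuous there and holomorphic in $k$ inside $\Pi$. The properties of $G$ give

$$
\psi_P''=\psi_P(k^2I+P),\qquad \psi_P'(0)=-kI,\qquad \psi_P'(\ell)=-k\psi_P(\ell), \tag{4}
$$

$$
|\psi_P(x)|\le Ce^{-\tau x},\qquad |\psi_P(x)-e^{-kx}I|\le C|k|^{-1}e^{-\tau x}, \tag{5}
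$$

and likewise for $Q$.

The difference $D=\psi_P-\psi_Q$ satisfies $D=G(\psi_QF)-G(DP)$. So (3) and (5) give

$$
\|D\|_s\le2\|G(\psi_QF)\|_s\le\frac C{|k|}\int_0^\ell e^{(s-\tau)y}|F(y)|\,dy\qquad(|s|\le\tau). \tag{6}
$$

**Step 2: condition (A).** Define

$$
M(t)=\int_0^\ell\bigl(\psi_P(x)U(t,x)-\psi_Q(x)\tilde U(t,x)\bigr)\,dx,\qquad h(k)=M'(0),
$$

and put $f=(U_t-\tilde U_t)(0,\cdot)$. By (1) and (2), $f=\sigma^{-1}FB$. Thus $f\in C^1$, and $|F|\le C|f|$ because $B^{-1}$ is bounded.

Differentiating under the integral sign, we get

$$
h(k)=\int_0^\ell\psi_Q(x)f(x)\,dx+\int_0^\ell D(x)U_t(0,x)\,dx .
$$

So $h$ is continuous on $\Pi$ and holomorphic inside. Apply (5) to the first integral and (6) with $s=0$ to the second. This gives (A) with $L=\ell$.

**Step 3: condition (B).** By (1), (4) and two integrations by parts,

$$
\begin{aligned}
\sigma\frac d{dt}\int_0^\ell\psi_PU\,dx
={}&k^2\int_0^\ell\psi_PU\,dx+\psi_P(\ell)\,(U_x+kU)(t,\ell)\\
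&-\psi_P(0)U_x(t,0)-kU(t,0).
\end{aligned} \tag{7}
$$

Subtract the same identity for $Q$ and $\tilde U$. The terms at $x=0$ drop out by hypothesis, and (5) bounds the terms at $x=\ell$. With $\lambda=k^2/\sigma$, we obtain

$$
M'=\lambda M+r,\qquad |r(t)|\le C|k|e^{-\ell\tau}. \tag{8}
$$

Integrating,

$$
M(0)=e^{-\lambda T}M(T)-\int_0^Te^{-\lambda t}r(t)\,dt. \tag{9}
$$

Write $\sigma=|\sigma|e^{i\alpha}$ with $|\alpha|\le\pi$, and take the ray $\Gamma$ with $\theta=\alpha/3$. On this ray, as $\rho\to\infty$,

$$
\lambda=|\sigma|^{-1}e^{-i\alpha/3}\rho^2+O(\rho),\qquad \cos(\alpha/3)\ge\tfrac12 .
$$

Hence $T\operatorname{Re}\lambda\ge\ell\tau$ for large $k\in\Gamma$. Since $|M(T)|\le C$, formula (9) gives $M(0)=O(|k|e^{-\ell\tau})$ there. Therefore

$$
h(k)=\lambda M(0)+r(0)=O(|k|^3e^{-\ell\tau})\qquad\text{on }\Gamma .
$$

This is (B) with $b=\ell$. The Lemma gives $f=0$ on $[0,\ell]$, and so $P=Q$. ∎

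## 3. The other two theorems of [1]

We keep assumption (1) but now allow nonzero Neumann data.

**Theorem 2.** *Suppose that $U_x(t,0)=\tilde U_x(t,0)=:g(t)$ for all $t$.*

*(a) If (2) holds and $P=Q$ on $[0,\varepsilon]$ for some $\varepsilon\in(0,\ell)$, then $P=Q$ on $[0,\ell]$.*

*(b) Suppose that $U(0,\cdot)=\tilde U(0,\cdot)=0$ and that, for some integer $m\ge1$, $t^{-m}g(t)$ tends to an invertible matrix $A$ as $t\downarrow0$. Then $P=Q$ on $[0,\ell/2]$.*

Part (a) is Theorem 6 of [1]. By Taylor's formula, part (b) contains Theorem 4 of [1], which assumes $N=1$, real potentials and additional time regularity.

*Proof.* Keep $F,D,M,\lambda,\Pi$ and $\Gamma$ as above. By (7), the only change in (8) is that now

$$
r(t)=-\sigma^{-1}D(0)g(t)+O(|k|e^{-\ell\tau}), \tag{10}
$$

uniformly in $t$. Taking $s=-\tau$ in (6) gives

$$
e^{-\tau x}|D(x)|\le\frac C{|k|}\int_0^\ell e^{-2\tau y}|F(y)|\,dy. \tag{11}
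$$

(a) Again we may assume $t_0=0$. By (11), $|D(0)|\le Ce^{-2\varepsilon\tau}$. Step 3 therefore yields (B) with $b=\min(2\varepsilon,\ell)$, and Step 2 is unchanged. The Lemma gives $P=Q$ on $[0,\min(2\varepsilon,\ell)]$. Finitely many repetitions reach $\ell$.

(b) Here $M(0)=0$. So (9) and (10) give

$$
D(0)\int_0^Te^{-\lambda t}g(t)\,dt=O(|k|e^{-\ell\tau})\qquad\text{on }\Gamma .
$$

Along $\Gamma$ we have $\lambda/|\lambda|\to e^{-i\alpha/3}$. Rescaling $t$ by $|\lambda|$ and using dominated convergence, we find

$$
\lambda^{m+1}\int_0^Te^{-\lambda t}g(t)\,dt\longrightarrow m!\,A .
$$

Since $A$ is invertible, the function $h(k):=kD(0)$ satisfies (B) with $b=\ell$.

The equation $D=G(\psi_QF)-G(DP)$ at $x=0$ reads

$$
h(k)=\int_0^\ell e^{-ky}\,(\psi_QF-DP)(y)\,dy .
$$

By (5) and (11),

$$
\Bigl|h(k)-\int_0^\ell e^{-2ky}F(y)\,dy\Bigr|\le\frac C{|k|}\int_0^\ell e^{-2\tau y}|F(y)|\,dy .
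$$

This is (A) with $L=2\ell$ and $f(x)=\frac12F(x/2)$. The Lemma gives $F=0$ on $[0,\ell/2]$. ∎
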